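\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sd}{\mathbb{S}^d}

\begin{document}

\title[Riesz energy of the harmonic ensemble]{A short proof of the Riesz energy
formulas for the harmonic ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the exact formula and the two-term asymptotics, due to
Beltr\'an, Marzo and Ortega-Cerd\`a, for the expected Riesz $s$-energy of the
harmonic ensemble on $\Sd$. The reproducing property determines all the moments
of the kernel. The exact formula follows by summing these moments, and the
asymptotics by dominated convergence in that sum. No Bessel functions, tabulated
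integrals, connection formulas or estimates of Jacobi polynomials are needed. We
also recover the logarithmic and singular energies, correcting a constant in the
latter, and we deduce the optimality of the ensemble for the $2$-energy from
orthogonality alone.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Sd\subset\R^{d+1}$ is the unit sphere, $d\ge1$, and $\mu$ is its
rotation invariant probability measure. In \cite{BMO}, Beltr\'an, Marzo and
Ortega-Cerd\`a introduced the harmonic ensemble on $\Sd$ and computed its
expected Riesz energy, both exactly and asymptotically. Our purpose is to prove
these results by elementary means.

\subsection{Riesz energies}
The Riesz energy of order $s>0$ and the logarithmic energy of the points
$x_1,\dots,x_n\in\Sd$ are
\[
E_s=\sum_{i\ne j}\|x_i-x_j\|^{-s},\qquad E_0=-\sum_{i\ne j}\log\|x_i-x_j\|.
\]
Their continuous counterparts $V_s$ (for $s<d$) and $V_{\log}$ are the integrals
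of $\|x-y\|^{-s}$ and $-\log\|x-y\|$ against $\mu\otimes\mu$. For $d\ge2$ and
$0<s<d$ the minimum of $E_s$ falls below $V_sn^2$ by a quantity of order
$n^{1+s/d}$, see \cite{KS}. The expected energy of any random configuration
bounds this minimum from above. On $\mathbb S^2$ this was exploited with zeros
of random polynomials in \cite{ABS} and with the spherical ensemble in
\cite{AZ}. The harmonic ensemble is available in every dimension.

\subsection{Determinantal processes}
Suppose that $K(x,y)$ is the reproducing kernel of an $n$-dimensional space of
real continuous functions in $L^2(\mu)$. The determinantal process with kernel
$K$ consists of $n$ random points, and
\begin{equation}\label{eq:dpp}
\E\sum_{i\ne j}f(x_i,x_j)=\iint\bigl(K(x,x)K(y,y)-K(x,y)^2\bigr)f(x,y)\,
d\mu(x)\,d\mu(y)
\end{equation}
for every measurable $f$ that is bounded below; see
\cite[Section 1.2 and Chapter 4]{HKPV}.

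\subsection{Spherical harmonics}
The space $\Pi_L$ of polynomials of degree at most $L$, restricted to $\Sd$, is
the orthogonal sum of the spaces $\mathcal H_0,\dots,\mathcal H_L$ of spherical
harmonics. The reproducing kernel $Z_j(x,y)$ of $\mathcal H_j$ is a real
polynomial of degree $j$ in $\langle x,y\rangle$, and
$Z_j(x,x)=h_j:=\dim\mathcal H_j$; see \cite[Chapter IV]{SW}. The \emph{harmonic
ensemble} of degree $L$ is the determinantal process with kernel
$K_L=Z_0+\dots+Z_L$. It has $n=\dim\Pi_L$ points.

\subsection{Notation}
We abbreviate
\[
a=d/2,\qquad \sigma=s/2,\qquad \kappa=\omega_{d-1}/\omega_d,
\]
where $\omega_d$ is the area of $\Sd$ and $\omega_0=2$. As usual,
$(x)_k=x(x+1)\cdots(x+k-1)$, $\psi=\Gamma'/\Gamma$, $H_k=1+\frac12+\dots+\frac1k$
and $\gamma$ is Euler's constant. Besides the beta integral and the duplication
formula, we use two textbook facts \cite[Chapter 1 and Theorem 2.2.2]{AAR}. The
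first is that, locally uniformly in $x\in\mathbb C$,
\begin{equation}\label{eq:euler}
\frac{(x)_k}{k!}=k^{x-1}\Bigl(\frac1{\Gamma(x)}+O(1/k)\Bigr),\qquad k\to\infty.
\end{equation}
The second is Gauss's sum: for $c>0$ and $\operatorname{Re}(c-p-q)>0$,
\begin{equation}\label{eq:gauss}
\sum_{k=0}^\infty\frac{(p)_k(q)_k}{(c)_k\,k!}
=\frac{\Gamma(c)\Gamma(c-p-q)}{\Gamma(c-p)\Gamma(c-q)}.
\end{equation}

\section{Main results}

\subsection{Riesz and logarithmic energies of the harmonic ensemble}
In this subsection the points are drawn from the harmonic ensemble of degree
$L\ge1$. The two theorems below are Theorems 1 and 2 of \cite{BMO}, and together
they form the main result that we reprove.

\begin{theorem}\label{th:exact}
The expectation $\E(E_s)$ is finite if and only if $s<d+2$. For $0<s<d$,
\begin{equation}\label{eq:exact}
\E(E_s)=V_s\bigl(n^2-n\,G_L(s)F_L(s)\bigr),
\end{equation}
where
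\[
G_L(s)=\frac{(d)_L(1+\sigma)_L}{L!\,(d-\sigma)_L},\qquad
F_L(s)=\sum_{k=0}^L\frac{(-L)_k(d+L)_k(a-\sigma)_k(-\sigma)_k}
{(a+1)_k(d-\sigma+L)_k(-\sigma-L)_k\,k!}.
\]
\end{theorem}

The sum $F_L(s)$ is the terminating ${}_4F_3$ series of \cite{BMO}. The factor
in front of it is written differently there; see Remark~\ref{rem:same}.

\begin{theorem}\label{th:asymp}
For $0<s<d$ and $L\to\infty$,
\[
\E(E_s)=V_sn^2-C_{s,d}\,n^{1+s/d}+o(n^{1+s/d}),
\]
where
\[
C_{s,d}=2^{s-s/d}\,V_s\,(d!)^{s/d-1}\,
\frac{d\,\Gamma(1+a)\Gamma(\frac12+\sigma)\Gamma(d-\sigma)}
{\sqrt\pi\,\Gamma(1+\sigma)\Gamma(1+a+\sigma)}.
\]
\end{theorem}

In \cite{BMO} the kernel is written as a Jacobi polynomial, and
Theorem~\ref{th:exact} is read from a table of integrals.
Theorem~\ref{th:asymp} is then obtained by splitting the integral in three,
applying the Mehler--Heine formulas at the ends and Szeg\H o's oscillatory
estimate in the middle, and evaluating a Bessel integral from the tables. Later
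work also goes through orthogonal polynomials. Anderson, Dostert, Grabner,
Matzke and Stepaniuk \cite{ADGMS} obtain the analogous expansion on projective
spaces. Borda, Grabner and Matzke \cite{BGM} treat $s<0$ by the connection
formula for Jacobi polynomials and an asymptotic analysis of the resulting sum.
Brauchart and Grabner \cite{BG} expand weighted norms of Gegenbauer polynomials
by generating functions and singularity analysis.

Our proof has two steps. First, the moments of $K_L$ are, up to a beta integral,
the values of a rational function whose zeros are dictated by the reproducing
property. This gives Theorem~\ref{th:exact}. Second, $F_L(s)$ is a convergent
Gauss series whose terms are multiplied by numbers in $[0,1]$ that tend to $1$.
This gives Theorem~\ref{th:asymp}.

The ingredients have precedents. Lemma~\ref{lem:kernel} below, which we prove in
full, amounts to the hypergeometric form of a Jacobi polynomial and the
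classical formula for its moments, a case of the Pfaff--Saalsch\"utz sum
\cite{AAR}. Recovering such moments from their zeros and poles is familiar from
Cauchy's determinant and from M\"untz--Legendre polynomials \cite{BEZ}. The
bound \eqref{eq:r} on the multipliers is stated in \cite[Section 3.1]{BMO},
where it serves to bound $F_L(s)$ for $s<2$ and to pass to the limit in
$F_L'(d)$. We observe that it yields the limit of $F_L(s)$ itself for all
$0<s<d$, so that no asymptotic information about the kernel is required.

The endpoints $s=0$ and $s=d$, which are Theorems 3 and 4 of \cite{BMO}, follow
as they do there, by differentiating \eqref{eq:exact}.

\begin{corollary}\label{cor:ends}
We have
\begin{align*}
\E(E_0)&=V_{\log}n^2-\frac n2\Bigl(\sum_{k=1}^L\frac1{a+k}+H_{L+d-1}
+\psi(\tfrac12)-\psi(a)\Bigr),\\
\E(E_d)&=\frac\kappa d\,n^2\log n+C_{d,d}\,n^2+o(n^2),
\end{align*}
where
\[
C_{d,d}=\kappa\Bigl(\frac{\psi(d+1)-\psi(a+1)}2-\psi(a)-\frac1d
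-\frac1d\log\frac2{d!}\Bigr).
\]
\end{corollary}

In the arXiv version of \cite[Theorem 4]{BMO} the factor $\kappa$ multiplies
only the first term of $C_{d,d}$. It should multiply all of them. For instance
$C_{2,2}$ is $\gamma/2-1/8$ and not $\gamma-3/8$; Remark~\ref{rem:check}
confirms this independently.

\subsection{Optimality for isotropic projection kernels}
For a finite nonempty set $A$ of nonnegative integers, let $\E_A$ denote
expectation for the process with kernel $K_A=\sum_{j\in A}Z_j$. It has
$n=\sum_{j\in A}h_j$ points. The next statement contains Theorems 6 and 7 of
\cite{BMO}. Those are proved there for $d\ge3$, by a recursion for Gegenbauer
integrals and a mass transfer algorithm.

\begin{theorem}\label{th:opt}
Let $d\ge1$, and let $A\ne B$ give the same number of points. If every element
of $B$ smaller than $\max A$ belongs to $A$, then $\E_A(E_2)<\E_B(E_2)$. In
particular this holds when $A=\{0,\dots,L\}$. Moreover, if $d\ge3$ and
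$\alpha_j=(2j+d-1)/(d-1)$, then for every $A$,
\begin{equation}\label{eq:two}
\E_A(E_2)=V_2\Bigl(n^2-\sum_{k\in A}h_k\Bigl(\alpha_k
+2\sum_{j\in A,\ j>k}\alpha_j\Bigr)\Bigr).
\end{equation}
\end{theorem}

\section{Proofs}

\subsection{Riesz \texorpdfstring{$s$}{s}-energy. Theorems~\ref{th:exact} and \ref{th:asymp}}

Fix $\mathbf n\in\Sd$ and put
\[
u=u(x)=\tfrac14\|x-\mathbf n\|^2=\tfrac12(1-\langle x,\mathbf n\rangle).
\]
Under $\mu$ the variable $\langle x,\mathbf n\rangle$ has density
$\kappa(1-t^2)^{a-1}$ on $[-1,1]$. So $u$ has density
$2^{d-1}\kappa\,u^{a-1}(1-u)^{a-1}$ on $[0,1]$. The beta integral gives
$2^{d-1}\kappa=\Gamma(d)/\Gamma(a)^2$ and, for $z>-a$,
\begin{equation}\label{eq:m}
m(z):=\int u^z\,d\mu=\frac{\Gamma(d)\Gamma(a+z)}{\Gamma(a)\Gamma(d+z)},
\qquad V_s=2^{-s}m(-\sigma).
\end{equation}
We regard $K_L(x,\mathbf n)$ as a polynomial $K_L(u)$ of degree at most $L$,
with $K_L(0)=n$. By \eqref{eq:dpp} and rotation invariance,
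\begin{equation}\label{eq:energy}
\E(E_s)=2^{-s}\int\bigl(n^2-K_L(u)^2\bigr)u^{-\sigma}\,d\mu .
\end{equation}

\begin{lemma}\label{lem:kernel}
For $L\ge0$ and $z>-a$,
\begin{equation}\label{eq:M}
M(z):=\int K_L(u)\,u^z\,d\mu=m(z)\,\frac{(d)_L(1-z)_L}{L!\,(d+z)_L}.
\end{equation}
Moreover,
\begin{equation}\label{eq:K}
n=\frac{L+a}{a}\,\frac{(d)_L}{L!},\qquad
K_L(u)=n\sum_{k=0}^L\frac{(-L)_k(d+L)_k}{(a+1)_k\,k!}\,u^k .
\end{equation}
\end{lemma}

\begin{proof}
Write $K_L(u)=\sum_{k=0}^Lc_ku^k$. By \eqref{eq:m},
\[
M(z)=m(z)Q(z),\qquad Q(z)=\sum_{k=0}^Lc_k\frac{(a+z)_k}{(d+z)_k},
\]
and $(d+z)_LQ(z)$ is a polynomial of degree at most $L$. The functions
$1,u,\dots,u^L$ belong to $\Pi_L$ and $u(\mathbf n)=0$, so the reproducing
property says that
\[
Q(0)=1,\qquad Q(1)=\dots=Q(L)=0 .
\]
Hence $(d+z)_LQ(z)=(d)_L(1-z)_L/L!$, which is \eqref{eq:M}. Putting $z=-a$ in
this polynomial identity gives the value of $n=c_0=Q(-a)$.

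Let $P(u)$ be the sum in \eqref{eq:K}. For $1\le j\le L$ we have
$m(j+k)=(a)_{j+k}/(d)_{j+k}$, and therefore
\[
\int P(u)\,u^j\,d\mu=\frac a{(d)_L}\sum_{k=0}^L(-1)^k\binom Lk
(a+1+k)_{j-1}(d+j+k)_{L-j}=0,
\]
because the sum is an $L$th difference of a polynomial of degree $L-1$ in $k$.
Thus $K_L-nP$ is orthogonal to $u,\dots,u^L$. It has no constant term, so it
lies in their span and must vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:exact}]
By \eqref{eq:K}, the nonnegative polynomial $n^2-K_L^2$ on $[0,1]$ has a simple
zero at $u=0$. So \eqref{eq:energy} is finite exactly when $u^{1-\sigma}$ is
integrable, that is, when $s<d+2$.

Let $0<s<d$. By \eqref{eq:m} and \eqref{eq:M},
\[
M(-\sigma)=2^sV_sG_L(s),\qquad
M(z+1)=M(z)\,\frac{(a+z)\,z}{(d+L+z)(z-L)}\quad(z\neq L).
\]
Expand one of the two factors of $K_L^2$ by \eqref{eq:K}, and apply the last
relation $k$ times to $M(k-\sigma)$:
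\[
\int K_L^2\,u^{-\sigma}d\mu
=n\sum_{k=0}^L\frac{(-L)_k(d+L)_k}{(a+1)_k\,k!}\,M(k-\sigma)
=n\,M(-\sigma)F_L(s).
\]
Inserting this in \eqref{eq:energy} gives \eqref{eq:exact}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:asymp}]
Write $F_L(s)=\sum_{k\ge0}r_kg_k(s)$, where
\[
g_k(s)=\frac{(a-\sigma)_k(-\sigma)_k}{(a+1)_k\,k!},\qquad
r_k=\prod_{j=0}^{k-1}\frac{(L-j)(L+d+j)}{(L-j+\sigma)(L+d+j-\sigma)}
\quad(k\le L),
\]
and $r_k=0$ for $k>L$. In the $j$th factor the denominator exceeds the positive
numerator by $\sigma(d+2j-\sigma)>0$. Hence, for $0<s\le d$,
\begin{equation}\label{eq:r}
0\le r_k\le1,\qquad\text{and}\qquad r_k\to1\text{ as }L\to\infty
\text{ for each fixed }k.
\end{equation}
By \eqref{eq:euler}, $g_k(s)=O(k^{-2-s})$. Dominated convergence and
\eqref{eq:gauss} give
\begin{equation}\label{eq:limit}
F_L(s)\longrightarrow F_\infty(s):=\sum_{k\ge0}g_k(s)
=\frac{\Gamma(1+a)\Gamma(1+s)}{\Gamma(1+\sigma)\Gamma(1+a+\sigma)}.
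\end{equation}
By \eqref{eq:euler} and \eqref{eq:K} we also have
\begin{equation}\label{eq:Gn}
G_L(s)=\frac{\Gamma(d-\sigma)\,L^s}{\Gamma(d)\Gamma(1+\sigma)}\bigl(1+O(1/L)\bigr),
\qquad n=\frac{2L^d}{d!}\bigl(1+O(1/L)\bigr).
\end{equation}
So \eqref{eq:exact} gives the expansion with
\[
C_{s,d}=V_s\Bigl(\frac{d!}2\Bigr)^{s/d}
\frac{\Gamma(d-\sigma)}{\Gamma(d)\Gamma(1+\sigma)}\,F_\infty(s).
\]
This is the stated constant, since
$\sqrt\pi\,\Gamma(1+s)=2^s\Gamma(\frac12+\sigma)\Gamma(1+\sigma)$.
\end{proof}

This completes the proof of the main result.

\begin{remark}\label{rem:same}
In \cite[Theorem 1]{BMO} the coefficient of $-F_L(s)$ is
\[
\frac{2^{d-1-s}\kappa\,n^2\,\Gamma(a-\sigma)}
{\binom{L+a}L^2\Gamma(1+a)\Gamma(1+\sigma)}\cdot
\frac{\Gamma(L+a)\Gamma(L+a+1)\Gamma(L+\sigma+1)}{(L!)^2\,\Gamma(L-\sigma+d)}.
\]
The second fraction is $L^s(1+O(1/L))$ by \eqref{eq:euler}. Using
$\binom{L+a}L=\Gamma(L+a+1)/(L!\,\Gamma(a+1))$ and
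$V_s=2^{d-1-s}\kappa\,\Gamma(a)\Gamma(a-\sigma)/\Gamma(d-\sigma)$, the product
reduces to
\[
n^2V_s\,\frac a{L+a}\,\frac{(1+\sigma)_L}{(d-\sigma)_L}.
\]
By \eqref{eq:K} this is $nV_sG_L(s)$, so the two formulas agree.
\end{remark}

\begin{remark}
The same argument gives a rate. The $j$th factor of $r_k$ is at least
$1-\sigma/(L-j)$, so $1-r_k\le sk/L$ for $k\le L/2$. For larger $k$ we have
$1-r_k\le1\le 2k/L$. As $\sum_k k|g_k(s)|<\infty$, it follows that
$F_L(s)=F_\infty(s)+O(1/L)$. By \eqref{eq:Gn}, the error in
Theorem~\ref{th:asymp} is $O(n^{1+(s-1)/d})$.
\end{remark}

\subsection{Logarithmic and singular energies. Corollary~\ref{cor:ends}}

\begin{proof}[Proof of Corollary~\ref{cor:ends}]
The right-hand side of \eqref{eq:energy} is a smooth function of $s<d+2$, and
its derivative at $s=0$ is $\E(E_0)$. At $s=0$ we have $V_s=G_L=F_L=1$, and
$r_k=1$, $g_k=0$ for $1\le k\le L$. Hence
\[
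\E(E_0)=V_{\log}n^2-n\bigl(V_{\log}+G_L'(0)+F_L'(0)\bigr),
\]
where
\begin{gather*}
V_{\log}=\frac{dV_s}{ds}\Big|_{s=0}=\frac{\psi(d)-\psi(a)}2-\log2,\qquad
G_L'(0)=\frac{H_L+\psi(d+L)-\psi(d)}2,\\
F_L'(0)=\sum_{k=1}^Lg_k'(0)=-\frac12\sum_{k=1}^L\Bigl(\frac1k-\frac1{a+k}\Bigr).
\end{gather*}
The first formula follows, because
$\psi(d+L)-2\log2=H_{L+d-1}+\psi(\frac12)$.

Now let $s\uparrow d$ in \eqref{eq:exact}. We have $(d-s)V_s\to\kappa$,
$G_L(d)=n$ and $F_L(d)=1$, so
\[
\E(E_d)=\kappa n^2\Bigl(\frac{G_L'(d)}{G_L(d)}+F_L'(d)\Bigr).
\]
The first term in the bracket is
\[
\frac12\sum_{j=0}^{L-1}\Bigl(\frac1{a+1+j}+\frac1{a+j}\Bigr)
=\log L-\psi(a)-\frac1d+o(1).
\]
For $k\ge1$ we have $g_k(d)=0$ and
$g_k'(d)=-(-a)_k/(2k(a+1)_k)=O(k^{-2-d})$. By \eqref{eq:euler}, the series in
\eqref{eq:limit} converges locally uniformly for $\operatorname{Re}s>-1$, so it
may be differentiated term by term. Using \eqref{eq:r} at $s=d$,
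\[
F_L'(d)=\sum_{k\ge1}r_kg_k'(d)\longrightarrow F_\infty'(d)
=\frac{\psi(d+1)-\psi(a+1)}2 .
\]
Finally, $d\log L=\log n-\log(2/d!)+o(1)$ by \eqref{eq:Gn}.
\end{proof}

\subsection{Optimality among isotropic kernels. Theorem~\ref{th:opt}}

\begin{proof}[Proof of Theorem~\ref{th:opt}]
Write $Z_j(x,\mathbf n)=h_jR_j(u)$. Then $R_j$ has degree $j$, is orthogonal to
all polynomials in $u$ of lower degree, and satisfies $R_j(0)=1$. Put
$\varphi_j=\int(1-R_j)/(4u)\,d\mu$, so that $\varphi_0=0$. If $k\le j$, then
$(1-R_k)/u$ is a polynomial of degree less than $j$ (or zero). Since
$1-R_jR_k=(1-R_j)+R_j(1-R_k)$, we get
\begin{equation}\label{eq:max}
\int\frac{1-R_jR_k}{4u}\,d\mu=\varphi_{\max(j,k)}.
\end{equation}
Applying this to the pairs $(\ell,\ell-1)$, $(\ell,\ell)$ and $(\ell-1,\ell-1)$
gives
\[
\varphi_\ell-\varphi_{\ell-1}=\int\frac{(R_\ell-R_{\ell-1})^2}{4u}\,d\mu>0 .
\]
Let $N_A(\ell)=\sum_{j\in A,\,j<\ell}h_j$. By \eqref{eq:dpp} and \eqref{eq:max},
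\begin{equation}\label{eq:layer}
\E_A(E_2)=\sum_{j,k\in A}h_jh_k\,\varphi_{\max(j,k)}
=\sum_{\ell\ge1}(\varphi_\ell-\varphi_{\ell-1})\bigl(n^2-N_A(\ell)^2\bigr).
\end{equation}
The hypothesis gives $N_B(\ell)\le N_A(\ell)$ for $\ell\le\max A$. For larger
$\ell$ we have $N_B(\ell)\le n=N_A(\ell)$. Since $A\ne B$, one of these
inequalities is strict, and so $\E_A(E_2)<\E_B(E_2)$.

If $d\ge3$ we may take $z=-1$ in \eqref{eq:M}:
\[
\int\frac{K_j(u)}{4u}\,d\mu=V_2\,\frac{(j+1)(j+d-1)}{d-1}.
\]
Taking differences in $j$, with $K_{-1}=0$, gives
$\varphi_j=V_2(1-\alpha_j/h_j)$. The first equality in \eqref{eq:layer} then
becomes \eqref{eq:two}.
\end{proof}

\begin{remark}\label{rem:check}
On $\mathbb S^2$ the $R_j$ are Legendre polynomials $P_j$ in $t=1-2u$. The
classical integral $\int_{-1}^1(1-P_j(t))/(1-t)\,dt=2H_j$ gives
$\varphi_j=H_j/2$. For the harmonic ensemble, $n=(L+1)^2$ and \eqref{eq:layer}
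reads
\[
\E(E_2)=\sum_{\ell=1}^L\frac{n^2-\ell^4}{2\ell}=\frac{n^2H_L}2-\frac{nL^2}8
=\frac14n^2\log n+\Bigl(\frac\gamma2-\frac18\Bigr)n^2+o(n^2),
\]
in agreement with Corollary~\ref{cor:ends}.
\end{remark}

\end{document}
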